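# Local well-posedness for compressible Euler flow under an undamped elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the barotropic compressible Euler equations in a periodic channel whose top is a moving Euler–Bernoulli plate. Kukavica, Nečasová and Tuffaha proved a priori $H^3$ bounds for smooth solutions in three dimensions, for a damped and initially flat plate. We prove existence, uniqueness, strong continuous dependence and persistence of regularity in $H^s$, in every dimension $d\ge2$ and for every $s>d/2+1$ that is not a half-integer. No damping, flatness, smallness or irrotationality is needed. The estimates are uniform in the damping coefficient, and solutions converge strongly as the damping vanishes.

## 1. Introduction

### 1.1. The problem and previous results

Let $d\ge2$. A fluid with velocity $u=(u',u_d)$ and pressure $p$ occupies the region $\{(x',z):x'\in\mathbb T^{d-1},\ 0<z<1+w(t,x')\}$. Its density is $\varrho(p)$, where $\varrho$ is smooth on an open interval $I$ and $\varrho,\varrho'>0$. The equations are

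$$
\begin{aligned}
&\varrho\,(u_t+u\cdot\nabla u)+\nabla p=0,\qquad \varrho_t+\operatorname{div}(\varrho u)=0&&\text{in the fluid},\\
&u_d=0&&\text{on } z=0,\\
&w_t=u_d-u'\cdot\nabla'w,\qquad w_{tt}+\Delta^2w-\delta\Delta w_t=p&&\text{on } z=1+w.
\end{aligned}\tag{1.1}
$$

Throughout, $\nabla'$ and $\Delta$ act in $x'$, and $\delta\in[0,1]$ is the damping coefficient.

Kukavica, Nečasová and Tuffaha [KNT, Theorem 2.1] treat $d=3$, $\delta=1$ and $w(0)=0$. They assume that a $C^\infty$ solution exists and bound it for a short time in terms of:

- the $H^3$ norms of the initial velocity and density;
- the $H^6$ norm of $w_t(0)$;
- the $H^4$ norm of the initial density on the plate and, as specified in their Section 3, the $H^2$ norm of its time derivative there.

Their argument needs damping, and they leave the construction of solutions to future work. To my knowledge this remains the best result for (1.1).

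More is known for neighbouring problems. For an *incompressible* fluid under the same plate, with or without damping, solutions were constructed by Kukavica and Tuffaha [KT], and in $H^{5/2+}$ by Aydın, Kukavica and Tuffaha [AKT]. A priori bounds for a nonlinear plate are in [BKMT]. These works recover the pressure from an elliptic problem, which is not possible here. For a three-dimensional compressible liquid with a free surface and *no plate*, Luo and Zhang [LZ] recently proved Hadamard well-posedness for $s>3$ under the Taylor sign condition.

### 1.2. The equations on a fixed domain

Let $\Omega=\mathbb T^{d-1}\times(0,1)$, with bottom $\Gamma_0$ and top $\Gamma_1\simeq\mathbb T^{d-1}$. Fix one of the following extension operators $\mathcal K$:

- the harmonic extension with values $w$ on $\Gamma_1$ and $0$ on $\Gamma_0$, as in [KNT];
- $\mathcal Kw=x_d\,e^{-\lambda(1-x_d)\sqrt{-\Delta}}\,w$, for some $\lambda>0$.

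Put

$$
\psi=x_d+\mathcal Kw,\quad \eta=(x',\psi),\quad J=\partial_d\psi,\quad
b=J(\nabla\eta)^{-1}=\begin{pmatrix}J\,\mathrm{Id}&0\\-(\nabla'\psi)^T&1\end{pmatrix}.
$$

With the second choice, $J\ge\min(1+w)-\lambda\|\sqrt{-\Delta}\,w\|_{L^\infty}$. Thus a small $\lambda$ accommodates any initial plate that does not touch the bottom.

Let $v=u\circ\eta$, $q=p\circ\eta$ and $W=bv$. Our unknowns are $U=(W,q)$ and $Z=(U,w)$. Define

$$
M=J\varrho(q)\,b^{-T}b^{-1},\quad \mu=J\frac{\varrho'(q)}{\varrho(q)},\quad X=\frac{W-\psi_te_d}{J},\quad Q=\partial_t+X\cdot\nabla .
$$

By the chain rule and the Piola identity, (1.1) becomes

$$
MQW+\nabla q=f:=M(Qb)v,\qquad \mu Qq+\operatorname{div}W=0\qquad\text{in }\Omega,\tag{1.2}
$$

$$
W_d=x_dw_t\ \text{ on }\partial\Omega,\qquad w_{tt}+\Delta^2w-\delta\Delta w_t=q|_{\Gamma_1}.\tag{1.3}
$$

The first condition in (1.3) says that $X_d=0$ on $\partial\Omega$. Data and solutions of (1.2)–(1.3) are always required to be *nondegenerate*: $(J,q)$ takes values in a compact subset of $(0,\infty)\times I$. Constants may depend on this compact set.

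### 1.3. Spaces and data

Let $\ell(a)=\min\{2a+2,\ a+\tfrac72\}$, and define

$$
\|U(t)\|_r=\sum_{0\le j<r+1/2}\|\partial_t^jU(t)\|_{H^{r-j}(\Omega)},\qquad
|w(t)|_r=\sum_{0\le j<r+3/2}\|\partial_t^jw(t)\|_{H^{\ell(r-j)}(\Gamma_1)}.
$$

Empty sums are zero. Put $\|Z\|_r=\|U\|_r+|w|_r$. An additional subscript $T$ denotes the essential supremum over $[0,T]$. The corresponding spaces are $\mathcal F^r$ for the fluid, $\mathcal P^r$ for the plate, and $\mathcal Z^r=\mathcal F^r\times\mathcal P^r$. A prefix $C$, as in $C\mathcal Z^r$, means that each derivative in the norm is continuous in time with values in the indicated space.

From now on,

$$s>\tfrac d2+1,\qquad s-\tfrac12\notin\mathbb Z,\qquad m=\text{the integer nearest to }s.$$

A datum $(U^{[0]},w^{[0]},w^{[1]})$ prescribes $(U,w,w_t)$ at $t=0$. The equations then determine the formal initial time derivatives $U^{[j]}$ and $w^{[j]}$ recursively. Namely,

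$$w^{[j+2]}=q^{[j]}|_{\Gamma_1}-\Delta^2w^{[j]}+\delta\Delta w^{[j+1]},$$

and $U^{[j+1]}$ is found by solving (1.2) for $U_t$ and applying $\partial_t^j$.

**Definition.** A nondegenerate datum is *admissible of order $s$* if $U^{[0]}\in H^s(\Omega)$ and

$$
w^{[j]}\in H^{\ell(s-j)}\quad(0\le j\le m+1),\qquad W_d^{[j]}=x_dw^{[j+1]}\ \text{ on }\partial\Omega\quad(0\le j<m).
$$

The product rule and Lemma 2.1 below show inductively that $U^{[j]}\in H^{s-j}$ for $j\le m$, so all the traces used here exist. The *size* of the datum is

$$\sum_{j\le m}\|U^{[j]}\|_{H^{s-j}}+\sum_{j\le m+1}\|w^{[j]}\|_{H^{\ell(s-j)}}.$$

Data *converge* if each of these $U^{[j]}$ and $w^{[j]}$ converges in its space.

Every time slice of a solution in $C\mathcal Z^s$ is admissible. Admissibility is therefore necessary for the existence statement below.

### 1.4. Main result

**Theorem 1.** *Let $d\ge2$, $s>d/2+1$, $s-\frac12\notin\mathbb Z$ and $\delta\in[0,1]$.*

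**(a) Existence.** *Given $R$ and a compact set $\mathcal C\subset(0,\infty)\times I$, there are $T,K>0$, independent of $\delta$, with the following property. Every admissible datum of order $s$ and size at most $R$, with $(J,q)|_{t=0}$ valued in $\mathcal C$, generates a solution $Z\in C\mathcal Z^s$ of (1.2)–(1.3) with $\|Z\|_{s,T}\le K$. If $s$ is an integer, then also $\delta\int_0^T\|\nabla'\partial_t^{s+1}w\|_{L^2}^2\,dt\le K^2$.*

**(b) Uniqueness and stability.** *Any two solutions $Z,Z^*\in\mathcal Z^s$ on an interval $[0,T]$, with damping coefficients $\delta,\delta^*$, satisfy*

$$\|Z-Z^*\|_{0,T}\le C\big(\|(Z-Z^*)(0)\|_0+|\delta-\delta^*|\big),$$

*where $C$ depends on $T$ and their $\mathcal Z^s$ norms.*

**(c) Continuous dependence and vanishing damping.** *If $\delta_k\to\delta$ and the corresponding data, all as in (a), converge, then the solutions satisfy $\|Z_k-Z\|_{s,T}\to0$.*

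**(d) Persistence of regularity.** *Let $d/2+1<s'\le s$, $s'-\frac12\notin\mathbb Z$. If $Z\in\mathcal Z^{s'}$ is a solution on any interval $[0,T]$ and its datum is admissible of order $s$, then $Z\in C\mathcal Z^s$ on all of $[0,T]$.*

**Comparison with [KNT].** For $d=s=3$, the theorem bounds $\partial_t^jU$ in $H^{3-j}$ for $j\le3$, and

$$(w,w_t,w_{tt},w_{ttt},w_{tttt})\quad\text{in}\quad H^{13/2}\times H^{11/2}\times H^4\times H^2\times L^2 .$$

The smooth solutions in [KNT] have admissible data, whose size is controlled by the norms listed in §1.1. Hence (a) and (b) with $\delta=1$ imply their estimate. The new features are existence, uniqueness, continuous dependence, the removal of damping and flatness, and the range $5/2<s<3$. The larger plate exponents impose no extra restriction: by (4.5), every solution with the regularity in [KNT] has them.

The condition $s>d/2+1$ is the classical threshold for quasilinear symmetric hyperbolic systems. We do not claim that it is optimal.

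**Examples of admissible data.** Start from any smooth nondegenerate datum with $W^{[0]}_d=x_dw^{[1]}$ on $\partial\Omega$. Since $X_d=0$ there, the recursion shows that $W_d^{[j]}|_{\partial\Omega}$ is a nonvanishing multiple of $\partial_d^jW_d^{[0]}$ for even $j$, or of $\partial_d^jq^{[0]}$ for odd $j$, plus terms with fewer normal derivatives of $U^{[0]}$. The function $w^{[j+1]}$ also involves fewer normal derivatives. The conditions for $j=1,\dots,m-1$ can therefore be imposed successively, by changing $U^{[0]}$ in an arbitrarily thin boundary layer. The change is small in $L^\infty$ and depends continuously on $\delta$.

### 1.5. The method

After $n$ time derivatives, $f$ contains $\nabla\partial_t^{n+1}\psi$. The undamped plate energy controls $\partial_t^{n+1}w$ only in $L^2$, which is half a derivative too little. Subtracting $(\partial_t^nb)v$ from $\partial_t^nW$, in the spirit of Alinhac's good unknown [Al], removes this term but spoils the boundary condition.

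We restore the boundary condition with the *heat extension*

$$\mathcal Eh=x_d\,e^{(1-x_d)\Delta}h .$$

Its boundary layer has thickness $|\xi|^{-2}$ at frequency $\xi$. This is the wavelength of the sound radiated by that mode of the plate, and it gives

$$\|\mathcal E\nabla'w\|_{H^1(\Omega)}+\|\partial_t\mathcal E\nabla'w\|_{L^2(\Omega)}\le C\big(\|w\|_{H^2}+\|w_t\|_{L^2}\big).$$

The right side is exactly the undamped plate energy norm. With this correction, all top-order tangential derivatives solve one linear fluid–plate problem with homogeneous boundary conditions. We treat that problem in fractional spaces by interpolation.

Recovering normal derivatives from the vorticity is classical for rigid walls [BdV, Sch], as is the use of conormal derivatives [Ra]. The fixed-point and continuity arguments follow the general scheme of Kato [Ka].

## 2. Preliminaries

We write $\partial_0=\partial_t$ and $\partial=(\partial_0,\dots,\partial_d)$. Multi-indices are space-time multi-indices. In the estimates we take $T\le1$. The letter $G$ denotes smooth functions, possibly matrix-valued, which may change from one occurrence to the next.

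The space $H^a(\Omega)$ consists of restrictions from $\mathbb T^{d-1}\times\mathbb R$. For $0\le a<1/2$, its dual is $H^{-a}(\Omega)$, and Hardy's inequality $\|\operatorname{dist}(\cdot,\partial\Omega)^{-a}u\|_{L^2}\le C\|u\|_{H^a}$ holds [LM, Chapter 1].

We use the standard product rule $H^{a_1}\cdot H^{a_2}\subset H^a$, valid when $a_1+a_2>0$, $a\le\min(a_1,a_2)$ and $a<a_1+a_2-d/2$. With Leibniz's rule it gives

$$
\|u_1u_2\|_r\le C\|u_1\|_{r_1}\|u_2\|_{r_2}\quad\text{if } 0\le r\le\min(r_1,r_2),\ \ r<r_1+r_2-\tfrac d2 .\tag{2.1}
$$

By the chain rule, $u\mapsto G(u)$ is bounded and Lipschitz on bounded subsets of $\mathcal F^r$ for $r>d/2$, provided the values of $u$ stay in a compact subset of the domain of $G$.

The definitions give, for integers $n\ge0$ and real $r\ge0$,

$$
\|u\|_{n+r}\simeq\sum_{|\alpha|\le n}\|\partial^\alpha u\|_r,\qquad \mathcal F^{r+1}\subset C\mathcal F^r,\qquad \|u\|_{r,T}\le\|u(0)\|_r+T\|u\|_{r+1,T}.\tag{2.2}
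$$

If $u\in\mathcal F^s$ and $\varepsilon>0$ is small, interpolation shows that $(u,u_t)$ is $\varepsilon$-Hölder in time with values in $H^{s-\varepsilon}\times H^{s-1-\varepsilon}$. Hence $\mathcal F^s$ embeds compactly in $C^1([0,T]\times\overline\Omega)$, and

$$
\|u\|_{C^1}\le C\big(\|u(0)\|_{H^s}+\|u_t(0)\|_{H^{s-1}}+T^\varepsilon\|u\|_{s,T}\big).\tag{2.3}
$$

The function $\ell$ is concave with slopes $1$ and $2$. In particular, $\partial_t$ and $\nabla'$ map $\mathcal P^{r+1}$ into $\mathcal P^r$.

**Lemma 2.1.** *For $a>-1/2$, the maps $\mathcal K:H^{a-1/2}(\Gamma_1)\to H^a(\Omega)$ and $\mathcal E:H^{2a-1}(\Gamma_1)\to H^a(\Omega)$ are bounded.*

*Proof.* Each map sends $e^{i\xi\cdot x'}$ to a function $u_\xi=e^{i\xi\cdot x'}\phi_\xi(x_d)$ with

$$|\phi_\xi^{(j)}(x_d)|\le C_j\tau^je^{-\tau(1-x_d)/C}.$$

Here $\tau=\langle\xi\rangle$ for $\mathcal K$ and $\tau=\langle\xi\rangle^2$ for $\mathcal E$. The $u_\xi$ are orthogonal in $H^a$, so it suffices to show $\|u_\xi\|_{H^a}\le C\tau^{a-1/2}$. This follows by integration for integers $a\ge0$, and then by interpolation for all $a\ge0$. For $-1/2<a<0$, the dual of Hardy's inequality gives $\|u_\xi\|_{H^a}\le C\|(1-x_d)^{-a}u_\xi\|_{L^2}\le C\tau^{a-1/2}$. ∎

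**Lemma 2.2.** *If $w\in\mathcal P^s$, then $b\in C\mathcal F^s$ and*

$$\|(\partial\psi,\nabla^2\psi)\|_s\le C(1+|w|_s),\tag{2.4}$$

$$\|b\|_{s,T}\le C\Big(1+\sum_{j\le m}\|\partial_t^jw(0)\|_{H^{\ell(s-j)}}+T^{1/2}|w|_{s,T}\Big).\tag{2.5}$$

*The same bounds hold for differences, without the terms $1$. Moreover,*

$$\|\mathcal E\nabla'w\|_{1+\theta}\le C|w|_\theta\qquad(0\le\theta\le1).\tag{2.6}$$

*Proof.* Let $j\le m$ and $a=s-j>-1/2$. Then $\ell(a)\ge a+3/2$ and $\ell(a-1)\ge a-1/2$, so Lemma 2.1 gives (2.4).

The function $\partial_t^jw$ is bounded in $H^{\ell(a)}$ and Lipschitz in time in $H^{\ell(a)-2}$. It is therefore $\frac12$-Hölder in $H^{\ell(a)-1}\subset H^{a+1/2}$. This gives $b\in C\mathcal F^s$ and (2.5). The statement about differences holds because $\psi$ and $b$ are affine in $w$.

Finally, let $a=1+\theta-j>-1/2$. Then $\ell(\theta-j)=2a$, and $\mathcal E\nabla'$ maps $H^{2a}$ to $H^a$. This proves (2.6). ∎

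## 3. The linear fluid–plate problem

In this section $c=(M,\mu,X)$ is any set of coefficients such that

$$\|c\|_{C^1([0,T]\times\overline\Omega)}\le\kappa,\qquad M=M^T\ge\kappa^{-1},\qquad\mu\ge\kappa^{-1},\qquad X_d|_{\partial\Omega}=0.\tag{3.1}$$

We assume that $T\le T_*(\kappa)$ is small. Constants may depend on $\kappa$, but not on $T$ or $\delta$. Set $A^0=\operatorname{diag}(M,\mu)$ and $A^i=X_iA^0$. Summing over $\nu=0,\dots,d$, consider

$$\mathcal LU:=A^\nu\partial_\nu U+(\nabla q,\operatorname{div}W)=F,\qquad\text{together with (1.3).}\tag{L}$$

A *strong solution* is a solution in $\mathcal Z^1$.

A *test function* is a smooth $\Phi=(\phi,\pi)$ on $[0,T]\times\overline\Omega$ that vanishes near $t=0,T$ and has $\phi_d|_{\Gamma_0}=0$. Write $\zeta=\phi_d|_{\Gamma_1}$ and

$$
\begin{aligned}
\mathcal B(Z,\Phi)={}&-\int_0^T\!\!\int_\Omega\big(U\cdot\partial_\nu(A^\nu\Phi)+q\operatorname{div}\phi+W\cdot\nabla\pi\big)\\
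&+\int_0^T\!\!\int_{\Gamma_1}\big(w_t\pi-w_t\zeta_t+\Delta w\,\Delta\zeta-\delta w_t\Delta\zeta\big).
\end{aligned}
$$

A *weak solution* with source $F\in L^2_{t,x}$ is a $Z\in\mathcal Z^0$ such that $\mathcal B(Z,\Phi)=\iint F\cdot\Phi$ for every test function. For $Z\in\mathcal Z^1$ the two notions agree, by integration by parts.

For $\theta\in[0,1]\setminus\{\frac12\}$, let $Y^\theta$ be the space of data $(U,w,w_t)$ in $H^\theta\times H^{2\theta+2}\times H^{2\theta}$, with the constraint $W_d=x_dw_t$ on $\partial\Omega$ when $\theta>1/2$. Replacing $W$ by $W-x_dw_te_d$ turns the constraint into a zero trace condition. Since $[L^2,H^1_0]_\theta=H_0^\theta$ for $\theta\ne1/2$ [LM], we have $Y^\theta=[Y^0,Y^1]_\theta$. Also, the smooth elements of $Y^1$ are dense in each $Y^\theta$.

For a weak solution and a time-independent $\Phi$, the function $\int_\Omega A^0U\cdot\Phi+\int_{\Gamma_1}w_t\zeta$ is absolutely continuous in time. By density, $(U,w,w_t)$ is weakly continuous in $Y^0$. This defines its initial value.

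We also use the vorticity components

$$\omega_i(U)=(M\partial_dW)_i-(M\partial_iW)_d,\qquad 1\le i<d.$$

**Lemma 3.1.**

*(i) If $Z$ is a strong solution and $0\le i<d$, then*

$$\mathcal B(\partial_iZ,\Phi)=-\iint F\cdot\partial_i\Phi-\iint(\partial_iA^\nu)\partial_\nu U\cdot\Phi .$$

*(ii) If $\widetilde U\in L^\infty L^2$ and $\mathcal L(X_d\widetilde U)=F\in L^2_{t,x}$ in distributions, then $(X_d\widetilde U,0)$ is a weak solution.*

*(iii) If $U\in\mathcal F^1$ and $F=\mathcal LU$, then*

$$Q\omega_i(U)=\partial_dF_i-\partial_iF_d+G(c)\,\partial c\,\partial U,\tag{3.2}$$

$$\partial_dU=G(c)\big(\partial_0U,\dots,\partial_{d-1}U,\ X_d\partial_dU,\ \omega(U),\ F\big),\tag{3.3}$$

*where the right side of (3.3) is linear in the listed quantities.*

*Proof.* (i) Use $\partial_i\Phi$ as a test function for $Z$. In the constant-coefficient terms, $\partial_i$ can be moved onto $Z$. For the remaining term use

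$$-\iint\partial_iU\cdot\partial_\nu(A^\nu\Phi)=-\iint A^\nu\partial_\nu U\cdot\partial_i\Phi-\iint(\partial_iA^\nu)\partial_\nu U\cdot\Phi .$$

This holds for smooth $U$ because $A^d|_{\partial\Omega}=0$, and hence for $U\in H^1_{t,x}$.

(ii) Multiply the test function by a cutoff that vanishes within distance $\varepsilon$ of $\partial\Omega$ and equals one beyond distance $2\varepsilon$. Its derivative is $O(\varepsilon^{-1})$ on a layer where $|X_d|\le C\varepsilon$. The resulting error is bounded by a constant times the integral of $|\widetilde U|$ over that layer, which tends to zero.

(iii) The pressure cancels in $\partial_dF_i-\partial_iF_d$. Commuting derivatives gives (3.2), first for smooth $U$ and then by density.

For (3.3), note that $QU$ is a combination of the listed quantities. So are

$$\partial_dq=F_d-(MQW)_d,\qquad\partial_dW_d=F_{d+1}-\mu Qq-\sum_{i<d}\partial_iW_i,$$

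and $(M\partial_dW)_i=\omega_i+(M\partial_iW)_d$ for $i<d$. The upper left $(d-1)\times(d-1)$ block of $M$ is invertible, so these determine $\partial_dW$. ∎

**Proposition 3.2.** *Let $\theta\in[0,1]\setminus\{\frac12\}$, $D\in Y^\theta$ and $F\in\mathcal F^\theta$. Then (L) has a unique weak solution with datum $D$. It belongs to $C\mathcal Z^\theta$, and*

$$\|Z\|_{\theta,T}\le C\big(\|D\|_{Y^\theta}+\|F(0)\|_{\theta-1}+T\|F\|_{\theta,T}\big).\tag{3.4}$$

*The middle term is absent if $\theta<1/2$. For $\theta=0$, the right side also bounds $\delta^{1/2}\|\nabla'w_t\|_{L^2L^2}$.*

*If $\theta<1$, $c_k\to c$ in $C^1$ subject to (3.1), and $\delta_k\to\delta$, then the solutions with the same $D$ and $F$ converge in $\mathcal Z^\theta$.*

*The corresponding statements hold in $C\mathcal F^\theta$ for the transport equation $Q\omega=F$, with data in $H^\theta$ and no boundary condition.*

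*Proof.* The flow of $X$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. For the transport equation, uniqueness and the cases $\theta=0,1$ follow by integrating along the flow, and Steps 6 and 7 apply unchanged. We treat (L).

**Step 1: the energy estimate.** For a strong solution,

$$\int_\Omega(W\cdot\nabla q+q\operatorname{div}W)=\int_{\Gamma_1}qw_t .$$

Therefore

$$\frac12\frac d{dt}\Big(\int_\Omega A^0U\cdot U+\|w_t\|_{L^2}^2+\|\Delta w\|_{L^2}^2\Big)+\delta\|\nabla'w_t\|_{L^2}^2=\int_\Omega\Big(F+\tfrac12(\partial_\nu A^\nu)U\Big)\cdot U.$$

Gronwall's inequality gives

$$\|Z\|_{0,T}+\delta^{1/2}\|\nabla'w_t\|_{L^2L^2}\le C\big(\|D\|_{Y^0}+\|F\|_{L^1L^2}\big).\tag{3.5}$$

An additional force in the plate equation would add its $L^1L^2$ norm on the right.

**Step 2: first derivatives.** Let $Z$ be a strong solution with $F\in H^1_{t,x}$. By Lemma 3.1, $\partial_iZ$ for $0\le i<d$ and $(X_d\partial_dU,0)$ are weak solutions, and $\omega(U)$ solves a transport equation. All their sources are bounded pointwise by $C(|\partial F|+|\partial U|)$. Their initial values are those computed from $D$ and $F(0)$, because $(U,w,w_t)$ is weakly continuous in $Y^1$.

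Suppose that (3.5) holds for these weak solutions. This is so when $c$ and $Z$ are smooth. Use (3.3) to bound $\partial_dU$, and the plate equation to bound $w$ in $H^4$. After absorbing a term $CT\|Z\|_{1,T}$, we get

$$\|Z\|_{1,T}\le C\big(\|D\|_{Y^1}+\|F(0)\|_{L^2}+\|\partial F\|_{L^1L^2}\big).\tag{3.6}$$

**Step 3: smooth solutions.** Suppose that $c$ and $F$ are smooth and that $F$ vanishes near $t=0$. We construct a smooth solution with $D=0$.

Solve $Qh=0$ with $h(0)=x_d$. Then $h=x_d$ on $\partial\Omega$, and $\partial_dh\ge1/2$ for $T\le T_*(\kappa)$. Pass to the coordinates $(x',h)$, with spatial Jacobian matrix $E$, and replace $W$ by $(\det E)^{-1}EW$. This leaves (1.3) unchanged. The equations keep their form, with $M$ replaced by $(\det E)E^{-T}ME^{-1}$, with $\mu$ replaced by $\mu/\det E$, and with an extra smooth zeroth-order term $BU$. In the new coordinates $X_d\equiv0$.

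Let $\mathcal V_N$ consist of the $(\phi,\pi)$ with $\phi_d|_{\Gamma_0}=0$ whose components are trigonometric polynomials in $x'$ and polynomials in $x_d$, of degree at most $N$. Seek $U(t)\in\mathcal V_N$ with $U(0)=0$, and put $w=\int_0^tW_d|_{\Gamma_1}$. Require, for all $\Phi\in\mathcal V_N$,

$$
\int_\Omega(A^0QU+BU-F)\cdot\Phi+\int_\Omega(\pi\operatorname{div}W-q\operatorname{div}\phi)+\int_{\Gamma_1}(w_{tt}+\Delta^2w-\delta\Delta w_t)\phi_d=0.
$$

This is a linear ODE with a positive definite mass matrix. Its solution is smooth and vanishes near $t=0$.

The space $\mathcal V_N$ is invariant under $\nabla'$. For $\alpha_d=0$ we may therefore apply $\partial^\alpha$ to the equations and test with $\partial^\alpha U$. The second integral vanishes. Since $X_d\equiv0$, the commutators contain only $(t,x')$-derivatives of $U$ of order at most $|\alpha|$. Gronwall's inequality thus bounds every such $\partial^\alpha Z$ in $\mathcal Z^0$, uniformly in $N$. A weak limit solves the transformed problem weakly, and its $w$ is smooth.

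Let $\mathcal H_j$ be the class of functions with $\partial^\alpha u\in L^2_{t,x}$ for all $\alpha$ such that $\alpha_d\le j$. We have $U\in\mathcal H_0$. If $U\in\mathcal H_j$, the last two scalar equations give $q,W_d\in\mathcal H_{j+1}$. The first $d-1$ equations then say that $QW'+B'W'\in\mathcal H_{j+1}$, with $B'$ smooth. The flow of $X$ fixes $x_d$, so composition with it preserves $\mathcal H_{j+1}$. Integrating along the flow gives $W'\in\mathcal H_{j+1}$. By induction, $U$ is smooth.

**Step 4: existence.** Now let $c$ satisfy only (3.1), and let $F\in H^1_{t,x}$ and $D=0$. Approximate $c$ in $C^1$ by smooth coefficients with $X_d|_{\partial\Omega}=0$. Approximate $F$ in $L^2$ by smooth sources that vanish near $t=0$. Cutting off near $t=0$ keeps $\|\partial F\|_{L^1L^2}$ bounded, since $F\in L^\infty L^2$. By (3.6), the solutions from Step 3 have a weak-* limit point in $\mathcal Z^1$, which is a strong solution.

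For smooth $D=(U^{[0]},w^{[0]},w^{[1]})\in Y^1$, let $w^\circ$ solve the plate equation with data $(w^{[0]},w^{[1]})$ and the time-independent load $q^{[0]}|_{\Gamma_1}$. Put

$$U^\circ=\big(W^{[0]}+x_d(w_t^\circ-w^{[1]})e_d,\ q^{[0]}\big).$$

The pair $(U^\circ,w^\circ)$ is smooth, has datum $D$, and satisfies (1.3). Subtracting it reduces the problem to $D=0$.

By density, every $D\in Y^0$ and $F\in L^2_{t,x}$ now give a weak solution in $C\mathcal Z^0$ that satisfies (3.5).

**Step 5: uniqueness, and the case $\theta=1$.** Let $Z$ be a weak solution with zero datum and source, and let $\Psi$ be smooth. Reverse time and the signs of the velocity and of $X$. Step 4 then provides $(\Phi,\chi)\in\mathcal Z^1$, with zero datum at $t=T$, such that

$$\mathcal L\Phi=\Psi,\qquad\phi_d=x_d\chi_t\ \text{ on }\partial\Omega,\qquad\chi_{tt}+\Delta^2\chi+\delta\Delta\chi_t=\pi|_{\Gamma_1}.$$

Since $Z$ has zero datum, $\mathcal B(Z,\cdot)$ also vanishes on test functions that are nonzero at $t=0$. Approximating $\chi_t$ in $L^2H^2\cap H^1L^2$ and $\Phi-(x_d\chi_te_d,0)$ in $H^1_{t,x}$, we obtain $\mathcal B(Z,\Phi)=0$.

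The boundary integral in $\mathcal B(Z,\Phi)$ is zero, because $\iint\Delta w\,\Delta\chi_t=-\iint w_t\Delta^2\chi$. Hence, by (3.5),

$$\Big|\iint U\cdot\Psi\Big|=\Big|\iint U\cdot(\partial_\nu A^\nu)\Phi\Big|\le CT\|U\|_{L^2_{t,x}}\|\Psi\|_{L^2_{t,x}}.$$

For small $T$ this forces $U=0$. Testing with $(0,\pi)$ then gives $w_t=0$, so $w=0$.

Consequently every weak solution lies in $C\mathcal Z^0$ and satisfies (3.5). Step 2 therefore applies to every strong solution with $F\in H^1_{t,x}$. It gives (3.6), and also $Z\in C\mathcal Z^1$ through (3.3) and the plate equation. Density of smooth data in $Y^1$ completes the case $\theta=1$.

**Step 6: interpolation.** By interpolation, the solution operators with $F=0$, started at any time, are uniformly bounded on $Y^\theta$. Their orbits are continuous in $Y^\theta$ by density.

If $\theta<1/2$, then $((A^0)^{-1}F(t),0,0)\in Y^\theta$. Duhamel's formula bounds $(U,w,w_t)$ in $C([0,T];Y^\theta)$ by $C(\|D\|_{Y^\theta}+\|F\|_{L^1H^\theta})$. This proves (3.4).

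Let $\theta>1/2$. Expand $F=\sum F_i(t)\varphi_i$ in an orthonormal basis of Neumann eigenfunctions of $\Omega$, with eigenvalues $\lambda_i^2-1$, where $\lambda_i\ge1$. For $0\le a\le1$ put

$$\|F\|_{\mathcal N^a}^2=\sum_i\lambda_i^{2a-2}\Big(|F_i(0)|^2+T\int_0^T\big(\lambda_i^2|F_i|^2+|F_i'|^2\big)\,dt\Big).$$

These are weighted sums of the same Hilbert spaces, so $[\mathcal N^0,\mathcal N^1]_\theta=\mathcal N^\theta$ isometrically. By (3.5) and (3.6), the solution map

$$Y^a\times\mathcal N^a\to C([0,T];Y^a)$$

is bounded for $a=0,1$, uniformly in $T$. It is therefore bounded for $a=\theta$. Since $|\theta-1|<1/2$, the weights $\lambda_i^\theta$ and $\lambda_i^{\theta-1}$ define norms equivalent to those of $H^\theta$ and $H^{\theta-1}$. Thus

$$\|F\|_{\mathcal N^\theta}\le C\big(\|F(0)\|_{H^{\theta-1}}+T\|F\|_{\theta,T}\big).$$

The equations now give the required bounds and continuity for $U_t$ in $H^{\theta-1}$ and $w_{tt}$ in $H^{2\theta-2}$, since $C^1$ functions are multipliers on $H^{\theta-1}$. This proves (3.4).

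**Step 7: convergence.** Suppose first that $D\in Y^1$ and $F\in H^1_{t,x}$. The solutions $Z_k$ are bounded in $\mathcal Z^1$. By Arzelà–Ascoli, $(U_k,w_k,\partial_tw_k)$ is precompact in $C([0,T];Y^\theta)$. Every limit point is a weak solution for $(c,\delta)$, so the whole sequence converges by uniqueness.

Such pairs $(D,F)$ are dense in $Y^\theta\times L^1H^\theta$ and in $Y^\theta\times\mathcal N^\theta$. The uniform bounds of Step 6 give the general case. For $\theta>1/2$, convergence of $U_t$ and $w_{tt}$ follows from the equations. ∎

## 4. Higher regularity without loss of derivatives

Fix an admissible datum of order $s$ and size at most $R$. A *background* is a nondegenerate $\bar Z=(\bar U,\bar w)\in\mathcal Z^s$ such that $\bar W_d=x_d\bar w_t$ on $\partial\Omega$ and

$$\partial_t^j\bar U(0)=U^{[j]}\quad(j<m),\qquad\partial_t^j\bar w(0)=w^{[j]}\quad(j\le m).\tag{4.1}$$

In this section $\psi,b,v,c,f$ are evaluated at $\bar Z$. Put

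$$y=(\bar U,\partial\psi,\nabla^2\psi).$$

By (2.4), $y\in\mathcal F^s$. The quantities $c$, $v$, $b$ and $\nabla b$ are smooth functions of $y$, and

$$f=Mb_tv+G(y)\in\mathcal F^{s-1}\subset\mathcal F^1.$$

Let $Z=\mathcal T\bar Z\in C\mathcal Z^1$ solve (L) with source $(f,0)$ and the given datum. Fixed points of $\mathcal T$ solve the nonlinear problem.

### 4.1. Error terms

Let $\mathfrak M_n$ be the class of finite sums of monomials

$$G(y)\,\partial^{\gamma_1}y\cdots\partial^{\gamma_k}y\qquad\text{or}\qquad G(y)\,\partial^{\gamma_1}y\cdots\partial^{\gamma_k}y\;\partial^\gamma U\qquad(k\ge0),$$

in which each multi-index has length between $1$ and $n$, and the lengths sum to at most $n+1$. Elements of $\mathfrak M_{n-1}$ and their first derivatives belong to $\mathfrak M_n$.

**Lemma 4.1.** *Let $n\ge1$, $0\le\theta\le1$ and $r=n+\theta\le s$. Let $P$ be a monomial in $\mathfrak M_n$.*

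*(i) We have $\|P\|_\theta\le C(\|y\|_s)(1+\|U\|_r)$. The map $(y,U)\mapsto P\in\mathcal F^\theta$ is Lipschitz on bounded subsets of $\mathcal F^s\times\mathcal F^r$.*

*(ii) If $P$ contains an $n$-th derivative of $U$, its coefficient lies in $\mathcal F^{s-1}$. Otherwise $P\in\mathcal F^\theta$ as soon as $U\in\mathcal F^{r'}$ for some $r'\ge n$ with $r-r'<s-d/2-1$.*

*(iii) If $r=s$, $U=\bar U$, $s-1\le s'\le s$ and $s'>d/2+1$, then $\|P\|_\theta\le C(\|y\|_{s'})(1+\|y\|_s)$.*

*Proof.* By (2.1), a product $G(y)\prod\partial^{\gamma_i}y$ of total order $e\le s$ lies in $\mathcal F^{s-e}$. If its total order is $n+1$ and each factor has order at most $n$, split it into two products of orders between $1$ and $n$. Then (2.1) places it in $\mathcal F^{s-n}\subset\mathcal F^\theta$.

Suppose that $P$ contains $\partial^\gamma U$, with $U\in\mathcal F^{r'}$. This factor lies in $\mathcal F^{r'-|\gamma|}$, and its coefficient lies in $\mathcal F^{s-n-1+|\gamma|}$. The sum of these two indices, minus $d/2$, is

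$$\theta+(s-\tfrac d2-1)-(r-r')>\theta .$$

Both indices are at least $\theta$ if $r'=r$, or if $r'\ge n$ and $|\gamma|<n$. Thus (2.1) gives (i) and (ii). The Lipschitz bound follows by taking differences one factor at a time.

For (iii), let $e$ be the largest order of a factor. If $e\le1$, all factors lie in the algebra $\mathcal F^{s'-1}\subset\mathcal F^\theta$. If $e\ge2$, estimate that factor in $\mathcal F^{s-e}$ and the remaining product in $\mathcal F^{s'-n-1+e}$. Both indices are at least $\theta$, and their sum is $\theta+s'-1>\theta+d/2$. ∎

### 4.2. The corrected derivatives

Let $n$ be an integer with $1\le n\le s$. Define

$$g=\mathcal E\nabla'\partial_t^n\bar w,\qquad\Theta=(\partial_t^nb)v+(v'\cdot g)\,e_d .$$

If $0\le\theta\le1$ and $n+\theta\le s$, Lemma 2.2 gives

$$g\in\mathcal F^{1+\theta},\qquad\Theta\in C\mathcal F^\theta,\qquad\nabla\Theta\in\mathcal F^\theta.$$

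The functions $g$ and $\nabla'\partial_t^n\psi$ have the same boundary values. Therefore

$$\Theta_d=v'\cdot(g-\nabla'\partial_t^n\psi)=0\quad\text{on }\partial\Omega.\tag{4.2}$$

For $|\alpha|=n$ and $|\beta|=n-1$, set

$$
U^\alpha=\begin{cases}\partial_t^nU-(\Theta,0)&\text{if }\partial^\alpha=\partial_t^n,\\ X_d^{\alpha_d}\,\partial^\alpha U&\text{otherwise,}\end{cases}
\qquad w^\alpha=\partial^\alpha w,\qquad\omega^\beta=\omega(\partial^\beta U).
$$

Here $w^\alpha=0$ if $\alpha_d>0$. Let $V$ be the list of all the $U^\alpha$ and $\omega^\beta$, and let $\partial^nU$ be the list of all $n$-th derivatives of $U$.

**Lemma 4.2.** *Suppose that $Z\in C\mathcal Z^n$. Each $(U^\alpha,w^\alpha)$ is a weak solution of (L), and each $\omega^\beta$ solves a transport equation. The list $S$ of their sources has the form*

$$S=P+G(y)\,\partial g+G(y)\,\partial y\;g,\qquad P\in\mathfrak M_n.\tag{4.3}$$

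*Moreover,*

$$\partial^nU=G(y)V+G(y)\,\partial_t^nb+G(y)g+\mathcal R,\qquad\mathcal R\in\mathfrak M_{n-1}.\tag{4.4}$$

*Proof.* Expressions of the form (4.3) lie in $L^\infty L^2$, by Lemma 4.1(i) and (2.6). For $|\beta|=n-1$, Leibniz's rule gives

$$F^\beta:=\mathcal L\partial^\beta U\in\big(M(\partial^\beta b_t)v,0\big)+\mathfrak M_{n-1}.$$

Recall that $\nabla b$ is a function of $y$. Hence $F^\beta\in\mathfrak M_{n-1}$ unless $\partial^\beta=\partial_t^{n-1}$, and the spatial gradient $\nabla F^\beta$ belongs to $\mathfrak M_n$ for every $\beta$. With (3.2), this proves the claim for $\omega^\beta$. There are three cases for $\alpha$.

*Case 1: $\partial^\alpha=\partial_d\partial^\beta$.* In distributions,

$$\mathcal LU^\alpha=X_d^{\alpha_d}\partial_dF^\beta+G(y)\,\partial y\,\partial^nU\in\mathfrak M_n.$$

Apply Lemma 3.1(ii).

*Case 2: $\alpha_d=0$ and $\partial^\alpha=\partial_i\partial^\beta$ with $1\le i<d$.* Here $\partial^\beta Z$ is a strong solution with source $F^\beta$. By Lemma 3.1(i), $\partial^\alpha Z$ is a weak solution with source $\partial_iF^\beta-(\partial_iA^\nu)\partial_\nu\partial^\beta U\in\mathfrak M_n$.

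*Case 3: $\partial^\alpha=\partial_t^n$.* For $\partial^\beta=\partial_t^{n-1}$, write

$$F^\beta=(M\Theta,0)+F^\sharp,\qquad F^\sharp\in G(y)g+\mathfrak M_{n-1}.$$

Then $F^\sharp\in\mathcal F^1$, and Lemma 3.1(i) gives

$$\mathcal B(\partial_t^nZ,\Phi)=\iint\Big[-M\Theta\cdot\phi_t+\big(\partial_tF^\sharp-(\partial_tA^\nu)\partial_\nu\partial_t^{n-1}U\big)\cdot\Phi\Big].$$

On the other hand, integrating by parts in space and using (4.2),

$$\mathcal B\big((\Theta,0,0),\Phi\big)=\iint\Big[-M\Theta\cdot\phi_t+\big(M(X\cdot\nabla)\Theta-M_t\Theta\big)\cdot\phi+\pi\operatorname{div}\Theta\Big].$$

On subtracting, the terms containing $\phi_t$ cancel. The remaining source has the form (4.3), because $\partial_tF^\sharp$, $M_t\Theta$ and $\nabla\Theta$ have that form.

It remains to prove (4.4). We show that $X_d^{\,l}\partial^\alpha U$ has the stated form for $0\le l\le\alpha_d$, by induction on $\alpha_d-l$. For $l=\alpha_d$ this follows from the definition of $U^\alpha$.

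For $l<\alpha_d$, write $\partial^\alpha=\partial_d\partial^\beta$, apply (3.3) to $\partial^\beta U$, and multiply by $X_d^{\,l}$. The result expresses $X_d^{\,l}\partial^\alpha U$ through

$$\omega^\beta,\qquad F^\beta,\qquad X_d^{\,l+1}\partial^\alpha U,\qquad X_d^{\,l}\partial_i\partial^\beta U\quad(0\le i<d).$$

The first two have the stated form, and the induction hypothesis covers the others. ∎

We recover the plate regularity from

$$\Delta^2\partial_t^jw=\partial_t^jq|_{\Gamma_1}-\partial_t^{j+2}w+\delta\Delta\partial_t^{j+1}w.$$

The function $\ell$ satisfies $\ell(a)-4\le\min\{a-\frac12,\ \ell(a-2),\ \ell(a-1)-2\}$. Elliptic regularity on the torus, applied successively for $j=n-1,\dots,0$, therefore gives

$$|w|_{n+\theta}\le C\Big(|\partial_t^nw|_\theta+\|q\|_{n+\theta}+\sum_{j<n}\|\partial_t^jw\|_{L^2}\Big).\tag{4.5}$$

It also transfers continuity in time from the right side to the left.

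### 4.3. Regularity and the main estimate

**Proposition 4.3.** *If $T$ is small in terms of a bound for $\|\bar Z\|_{s,T}$, then $Z=\mathcal T\bar Z\in C\mathcal Z^s$. Its initial time derivatives are $U^{[j]}$ for $j\le m$ and $w^{[j]}$ for $j\le m+1$.*

*Proof.* Whenever $Z\in C\mathcal Z^r$ with $r\le s$, the time derivatives in $\|Z(0)\|_r$ equal the formal ones. Indeed, by (4.1), they satisfy the same recursion.

Choose a finite increasing sequence of exponents from $1$ to $s$ that contains every integer in $[1,s]$, contains no half-integer, and has gaps smaller than $s-d/2-1$. Let $r'<r$ be consecutive terms, and suppose that $Z\in C\mathcal Z^{r'}$. Write $n=\lfloor r'\rfloor$ and $r=n+\theta$, so that $0<\theta\le1$. We prove that $Z\in C\mathcal Z^r$.

Apply Lemma 4.2. The initial data of $(U^\alpha,w^\alpha)$ and $\omega^\beta$ have the Sobolev regularity of $Y^\theta$ and $H^\theta$, respectively. If $\theta>1/2$, we must also check the constraint in $Y^\theta$. In that case $n<m$. For $\alpha_d=0$ the constraint follows from admissibility and (4.2). For $\alpha_d>0$ it follows from $X_d|_{\partial\Omega}=0$.

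Substitute (4.4) for the $n$-th derivatives of $U$ in (4.3). Lemma 4.1(ii) and (2.6) give

$$S=BV+S',\qquad B\in\mathcal F^{s-1},\qquad S'\in\mathcal F^\theta.$$

Regard $B$ and $S'$ as fixed. Given $\widetilde V\in C\mathcal F^\theta$ with $\widetilde V(0)=V(0)$, solve the problems in Lemma 4.2 with the same initial data and with sources $B\widetilde V+S'$. Differences of these sources vanish at $t=0$. By (3.4) and (2.1), the resulting map is a contraction for small $T$. Its fixed point equals $V$, by (3.4) with $\theta=0$ applied to their difference. Hence

$$V\in C\mathcal F^\theta,\qquad\partial_t^nw\in C\mathcal P^\theta.$$

By (4.4) and Lemma 4.1(ii), $\partial^nU\in\mathcal F^\theta$, so $U\in\mathcal F^r$. Lemma 4.1(i) now gives $\mathcal R\in\mathcal F^{1+\theta}\subset C\mathcal F^\theta$. Using (4.4) again, we get $U\in C\mathcal F^r$. Finally, (4.5) gives $w\in C\mathcal P^r$. ∎

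For the rest of the paper, take $n=\lfloor s\rfloor$ and $\theta=s-n\in[0,1)$ in Lemma 4.2.

**Proposition 4.4.** *Suppose that $Z=\mathcal T\bar Z\in C\mathcal Z^s$, that (3.1) holds, that $\|y\|_{s-1,T}\le\kappa$, and that $T\le T_*(\kappa)$. Then*

$$\|Z\|_{s,T}\le C_\kappa\Big(C_R+T\|S\|_{\theta,T}+T\|\mathcal R\|_{1+\theta,T}+T^{1/2}|\bar w|_{s,T}+T\|Z\|_{s,T}\Big).\tag{4.6}$$

*Proof.* We have $n=m$ if $\theta<1/2$, and $n=m-1$ if $\theta>1/2$. In both cases,

$$\|S(0)\|_{\theta-1},\qquad\|\mathcal R(0)\|_\theta,\qquad\|g(0)\|_\theta$$

involve at most $m-1$ time derivatives of $y$ and $U$, and at most $m$ of $\bar w$. These are prescribed by the datum. The product rule bounds the three norms, and also the initial data in Lemma 4.2, by a constant $C_R$.

Proposition 3.2 gives

$$\|V\|_{\theta,T}+|\partial_t^nw|_{\theta,T}\le C_\kappa\big(C_R+T\|S\|_{\theta,T}\big).$$

By (2.2), (2.5) and (2.6),

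$$\|(\partial_t^nb,g,\mathcal R)\|_{\theta,T}\le C_R+CT^{1/2}|\bar w|_{s,T}+T\|\mathcal R\|_{1+\theta,T}.$$

The coefficients $G(y)$ in (4.4) are multipliers on $\mathcal F^\theta$ with norm at most $C_\kappa$. The lower derivatives of $U$, and the last sum in (4.5), are bounded by $C_R+CT\|Z\|_{s,T}$ after integrating in time. Now (4.4) and (4.5) give (4.6). ∎

## 5. Proof of Theorem 1

### 5.1. A first background

Let $\chi\in C_c^\infty(\mathbb R)$ equal one near $0$. Then $|\partial_t^i(t^j\chi(t\tau))|\le C\tau^{i-j}$ for $\tau>0$. With $k_j=\ell'(s-j)\in\{1,2\}$, set

$$\bar w=\sum_{j\le m}\frac{t^j}{j!}\,\chi\big(t(1-\Delta)^{k_j/2}\big)w^{[j]}.$$

Concavity gives $\ell(s-i)\le\ell(s-j)-k_j(i-j)$. Hence $|\bar w|_{s,T}\le CR$, and $\bar w$ has the initial derivatives required in (4.1).

For the fluid, let $\Lambda\ge1$ be a self-adjoint operator on $L^2(\Omega)^{d+1}$ such that

$$\operatorname{Dom}(\Lambda^{m+1})=\{U\in H^{m+1}:W_d|_{\partial\Omega}=0\}.$$

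Grisvard's interpolation theorem [Gr] identifies $\operatorname{Dom}(\Lambda^a)$ with $\{U\in H^a:W_d|_{\partial\Omega}=0\}$ for $1/2<a\le m+1$, and with $H^a$ for $0\le a<1/2$. By duality, $\|\Lambda^aU\|_{L^2}\simeq\|U\|_{H^a}$ also for $-1/2<a<0$.

By admissibility, $U^{[j]}-(\mathcal Kw^{[j+1]}e_d,0)\in\operatorname{Dom}(\Lambda^{s-j})$ for $j<m$. Put

$$\bar U=(\mathcal K\bar w_t\,e_d,0)+\sum_{j<m}\frac{t^j}{j!}\,\chi(t\Lambda)\big(U^{[j]}-(\mathcal Kw^{[j+1]}e_d,0)\big).$$

The spectral theorem and (2.4) give $\|\bar U\|_{s,T}\le CR$. The boundary condition and (4.1) hold by construction. For small $T$, the pair $(\bar U,\bar w)$ is nondegenerate, so it is a background.

### 5.2. An invariant set

Let $\mathscr B$ be the set of backgrounds with $\|\bar Z\|_{s,T}\le K$. It is nonempty when $K$ is large in terms of $R$.

Take $T$ small in terms of $K$. Any element of $\mathcal Z^s$ with norm at most $K$ and the given datum then has $(J,q)$ in a fixed compact neighbourhood of $\mathcal C$. By (2.2), (2.3) and (4.1), Proposition 4.4 applies on $\mathscr B$ with a constant $\kappa$ depending only on $R$ and $\mathcal C$.

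Lemma 4.1(i) and (2.6) give

$$\|S\|_{\theta,T}+\|\mathcal R\|_{1+\theta,T}\le C_K(1+\|Z\|_{s,T}).$$

By Propositions 4.3 and 4.4, $Z=\mathcal T\bar Z$ has finite $\mathcal Z^s$ norm and

$$\|Z\|_{s,T}\le C'_R+C_KT^{1/2}(1+\|Z\|_{s,T}).$$

Choose $K\ge2C_R'+1$, and then $T$ so small that $C_KT^{1/2}\le1/2$. Then $\mathcal T$ maps $\mathscr B$ into $\mathscr B\cap C\mathcal Z^s$.

The set $\mathscr B$ is complete for the $\mathcal Z^0$ metric. Indeed, the norm bound and the boundary condition pass to weak-* limits, and (4.1) passes to the limit by Arzelà–Ascoli.

### 5.3. Differences, and proof of (a) and (b)

Let $\bar Z,\bar Z^*\in\mathcal Z^s$ be nondegenerate and satisfy the first condition in (1.3). Their data may differ. Let $Z,Z^*\in\mathcal Z^s$ solve the corresponding linear problems, with damping coefficients $\delta,\delta^*$. Assume that all four norms are at most $K$. A dot denotes the unstarred quantity minus the starred one.

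By Lemma 2.1, $\|\dot y\|_{L^2}\le C\|\bar Z-\bar Z^*\|_0$. Since $\partial U^*$ and $b_t^*$ are bounded,

$$\mathcal L\dot U=(\dot f,0)-\dot A^\nu\partial_\nu U^*=(M\dot b_tv,0)+O(|\dot y|).$$

We use the same correction as before, now at order zero:

$$\Theta=\dot b\,v+\big(v'\cdot\mathcal E\nabla'(\bar w-\bar w^*)\big)e_d .$$

It lies in $\mathcal F^1$, and $\Theta_d=0$ on $\partial\Omega$. Lemma 2.1 and (2.6) give

$$\|\Theta\|_{H^1}+\|\Theta_t-\dot b_tv\|_{L^2}\le C_K|\bar w-\bar w^*|_0.$$

They also give, by interpolation as in Lemma 2.2,

$$\|\Theta\|_{L^2}\le C_K\|\bar w-\bar w^*\|_{H^1}\le C_K\big(|(\bar w-\bar w^*)(0)|_0+T^{1/2}|\bar w-\bar w^*|_{0,T}\big).$$

Thus $(\dot U-(\Theta,0),\dot w)$ is a strong solution of (L), except for the additional plate force $\dot\delta\,\Delta w_t^*$. Its source is bounded in $L^2$ by $C_K\|\bar Z-\bar Z^*\|_0$. The energy estimate (3.5) yields

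$$
\|\dot Z\|_{0,T}\le C_K\Big(\|\dot Z(0)\|_0+\|(\bar Z-\bar Z^*)(0)\|_0+|\dot\delta|+T^{1/2}\|\bar Z-\bar Z^*\|_{0,T}\Big).\tag{5.1}
$$

For small $T$, this makes $\mathcal T$ a contraction on $\mathscr B$. Its fixed point is a solution in $C\mathcal Z^s$. All constants are independent of $\delta\in[0,1]$. For integer $s$, the dissipation bound follows from Proposition 3.2 applied to $(U^\alpha,w^\alpha)$ with $\partial^\alpha=\partial_t^s$, after enlarging the constant in the statement. This proves (a).

For (b), take $\bar Z=Z$ and $\bar Z^*=Z^*$ in (5.1). Absorb the last term on a short interval, and iterate over finitely many such intervals.

### 5.4. Proof of (c)

The solutions $Z_k$ are bounded in $\mathcal Z^s$ and converge to $Z$ in $\mathcal Z^0$, by (b). The compact embedding $\mathcal F^s\subset C^1$ gives $c_k\to c$ in $C^1$. Put $\varepsilon_k=\|Z_k-Z\|_{s,T}$.

Apply Lemma 4.2 to each solution, with itself as background. Lemma 4.1(i) and (2.6) give

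$$\|S_k-S\|_{\theta,T}+\|\mathcal R_k-\mathcal R\|_{1+\theta,T}+\|g_k-g\|_{1+\theta,T}\le C_K\varepsilon_k .$$

All the initial values used in the proof of Proposition 4.4 converge, because the data converge.

Compare the problems in Lemma 4.2 for $Z_k$ and $Z$ in two steps. First change the data and sources, keeping $(c_k,\delta_k)$ fixed, and use (3.4). Then change $(c_k,\delta_k)$ to $(c,\delta)$, keeping the data and sources fixed. The second change tends to zero by Proposition 3.2, since $\theta<1$. Therefore

$$\|V_k-V\|_{\theta,T}+|\partial_t^n(w_k-w)|_{\theta,T}\le o(1)+C_KT\varepsilon_k .$$

By (2.2) and the difference form of (2.5),

$$\|y_k-y\|_{s-1,T}+\|b_k-b\|_{s,T}+\|(g_k-g,\mathcal R_k-\mathcal R)\|_{\theta,T}\le o(1)+C_KT^{1/2}\varepsilon_k .$$

Subtract the identities (4.4) to estimate $U_k-U$. Then apply the argument for (4.5) to $w_k-w$. The extra terms $(\delta_k-\delta)\Delta\partial_t^{j+1}w$ tend to zero in the required norms. We obtain

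$$\varepsilon_k\le o(1)+C_KT^{1/2}\varepsilon_k .$$

If $T$ in (a) is chosen small enough in terms of $K$, this gives $\varepsilon_k\to0$.

### 5.5. Proof of (d)

Admissibility of order $s$ implies admissibility of the lower orders. By taking finitely many steps, we may assume $s\le s'+1$.

Let $T'\le T$ be the supremum of the times $t$ such that $Z\in C\mathcal Z^s$ on $[0,t]$. By (a) and (b), $T'>0$. For $t_0<t_1<T'$ with $t_0$ close to $T'$, apply Proposition 4.4 on $[t_0,t_1]$ with $\bar Z=Z$.

The constant $\kappa$ is controlled by $K'=\|Z\|_{s',T}$, because $s-1\le s'$ and $\mathcal F^{s'}\subset C^1$. Let $N$ be the $\mathcal Z^s$ norm of $Z$ on $[t_0,t_1]$. By Lemma 4.1(iii) and (2.6), the norms of $S$ and $\mathcal R$ in (4.6) are at most $C_{K'}(1+N)$. Hence

$$N\le C\big(K',\|Z(t_0)\|_s\big)+C_{K'}(T'-t_0)^{1/2}(1+N).$$

Fix $t_0$ so that $C_{K'}(T'-t_0)^{1/2}\le1/2$. Then $N$ stays bounded as $t_1\uparrow T'$. The time slices at $t_1$ are therefore admissible data of bounded size, with $(J,q)$ in a fixed compact set.

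By (a), a solution restarted sufficiently close to $T'$ exists in $C\mathcal Z^s$ beyond $T'$. By (b), it agrees with $Z$ wherever both are defined. Hence $T'=T$, and $Z\in C\mathcal Z^s$ on $[0,T]$. ∎
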